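\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\GV}{\textsc{GreedyVertex}}

\title{Fair Budgeting Lotteries from a Single Greedy Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz, Lu, Suzuki, Vollen and Walsh showed that participatory budgeting (PB) with binary utilities always admits a lottery that is ex-ante Strong UFS, ex-post fully justified (FJR) and ex-post budget balanced up to one project (BB1).
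We give a short, self-contained proof of this theorem.
Each group of voters proposes the vertices of the knapsack polytope defined by its share of the budget, and we greedily accept proposals from disjoint groups.
All three guarantees then follow from the fact that such a vertex has at most one fractional coordinate.
The argument needs no payments, tie-breaking rules or iterative rounding.
It also extends to additive utilities, with FJR relaxed by one project.
\end{abstract}

\section{Introduction}

In participatory budgeting (PB), a community votes on which projects to fund from a common budget.
Projects are indivisible, so a small group may receive nothing from an outcome that is otherwise proportional.
A lottery can give such a group its share in expectation.
\emph{Best-of-both-worlds (BoBW) fairness} asks for a lottery that does so while every outcome it may draw remains proportional.

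\citet{ALS+24} brought this perspective to PB.
Their main result is that, under binary utilities, a randomized algorithm can guarantee \emph{strong unanimous fair share (Strong UFS)} ex ante, together with \emph{full justified representation (FJR)} and \emph{budget balance up to one project (BB1)} ex post.
Their algorithm, BW-GCR-PB, treats the two fairness requirements in turn.
It computes an FJR outcome with the Greedy Cohesive Rule (GCR) of \citet{PPS21}, and then gives extra budgets to the unanimous groups that may still fall short.
One must show that these budgets are small enough to fit into the unspent money, and large enough to give Strong UFS.

This suggests a question: \emph{can one selection step serve both requirements, so that nothing has to be repaired afterwards?}
We show that it can.
An FJR group asks for a set of projects that it can afford, and a unanimous group asks for an optimal fractional knapsack.
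Both requests can be taken to be vertices of the group's knapsack polytope, so they can compete in the same greedy order.
A vertex is also nearly integral: discarding its fractional part costs a voter less than one unit of utility.
This loss is harmless for FJR, whose targets are integers.

\subsection{Our Results}

In Section~\ref{sec:implementation}, we recall why a knapsack vertex has at most one fractional coordinate, and deduce that every feasible fractional outcome has a BB1 implementation.
In Section~\ref{sec:binary}, we prove the main theorem (Theorem~\ref{thm:main}).
These two sections contain the whole proof, and they rely only on textbook facts about polytopes.
Table~\ref{tab:comparison} compares the argument with the original one.
In Section~\ref{sec:general}, we note what the same algorithm achieves for additive utilities.

Our algorithm differs from BW-GCR-PB.
It has the same three guarantees on the same instances, and both take exponential time.
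\citet{ALS+24} state their theorem for BW-GCR-PB in particular, so Appendix~\ref{app:original} verifies that rule too, after a necessary correction to its description.
The main proof does not use the appendix.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}lp{0.45\textwidth}p{0.33\textwidth}@{}}
\toprule
& \citet{ALS+24} & This paper \\
\midrule
Selection & GCR with three selection criteria, then a spending phase & One scan, with arbitrary ties \\
Budget & Charging argument over cohesive and unanimous groups (their 5.7 and 5.8) & Accepted groups are disjoint \\
Strong UFS & Case analysis of each unanimous group (their 5.9 and 5.10) & Lemma~\ref{lem:scan} at an optimal vertex \\
FJR & Cited from \citet{PPS21} & Lemma~\ref{lem:scan} at an integral vertex \\
BB1 & Iterated dependent rounding (their 3.2) & Draw a vertex and toss one coin \\
\bottomrule
\end{tabular}
\caption{The two proofs. Statement numbers refer to the arXiv version of \citet{ALS+24}.}
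\label{tab:comparison}
\end{table}

\subsection{Related Work}

Fair share axioms go back to \citet{BMS05}.
\citet{ALS+23} combined Strong UFS with FJR in committee voting, where all projects cost the same.
\citet{SuVo24} strengthened the ex-ante guarantee in that setting using network flows.
Both works start from a proportional committee and complete it fractionally.
\citet{JLT26} study the limits of BoBW fairness in committee voting, and \citet{ABS26} obtain positive results for structured preferences.
For arbitrary costs, we know of no proof of the theorem other than that of \citet{ALS+24}.

Our scan is a variant of GCR \citep{PPS21}, which builds on earlier greedy rules for cohesive groups \citep{BFKN19}.
Lemma~\ref{lem:scan} is the standard argument for these rules.
The closest variant is GreedyEJR-M of \citet{LPA+23}, which uses real-valued utility levels to choose a deterministic bundle of divisible and indivisible goods.
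The structure of fractional knapsack solutions is classical \citep{Dan57}, as is rounding by decomposition into vertices.
The existence of BB1 implementations is due to \citet{ALS+24}, who used the dependent rounding of \citet{GKPS06}.
Our contribution is to run the greedy rule over knapsack vertices, so that the ex-ante and ex-post guarantees become two cases of one lemma.

FJR on its own is now known to be achievable in polynomial time, for committees \citep{FrPe26} and for PB with binary utilities \citep{Teh26}.
\citet{NeTe26} extend this to additive utilities, up to one project.
Those results concern deterministic outcomes, and we do not use them.

\section{Preliminaries}

An instance has voters $N = \{1, \dots, n\}$, projects $C = \{1, \dots, m\}$, costs $\cost(c) \geq 0$, and a budget $B$ with $0 \leq B \leq \cost(C)$.
Voter~$i$ has utility $u_i(c) \geq 0$ for project~$c$.
Utilities are \emph{binary} if they all lie in $\{0,1\}$, and then $A_i$ is the set of projects with $u_i(c) = 1$.
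A \emph{group} is a nonempty set $S \subseteq N$, and its \emph{share} is $B_S \coloneqq |S| \cdot B/n$.
A group is \emph{unanimous} if its members have the same utility function.

\paragraph{Integral and Fractional Outcomes}
An \emph{integral outcome} is a set $W \subseteq C$, with indicator vector $\vec{1}_W$.
A \emph{fractional outcome} is a vector $\vec{p} \in [0,1]^m$.
Costs and utilities extend additively to sets and linearly to vectors, and vectors are compared coordinatewise.
For $b \geq 0$, let
\[
\X(b) \coloneqq \{\vec{t} \in [0,1]^m : \cost(\vec{t}) = b\}
\quad \subseteq \quad
\K(b) \coloneqq \{\vec{t} \in [0,1]^m : \cost(\vec{t}) \leq b\}.
\]
The members of $\X(B)$ are the \emph{feasible} fractional outcomes.

\paragraph{Lotteries and Implementation}
A \emph{lottery} is a distribution over integral outcomes.
It \emph{implements} $\vec{p}$ if it selects each project~$c$ with probability~$p_c$.
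In particular, a project with $p_c = 1$ belongs to every outcome in the support.
A property holds \emph{ex ante} if $\vec{p}$ has it, and \emph{ex post} if all outcomes in the support have it.

\paragraph{Knapsack Polytopes}
We use the following standard facts \citep[see][Chapter~8]{Sch86}.
The polytope $\K(b)$ is the convex hull of its finitely many vertices, so every linear function is maximized at a vertex.
At each vertex, $m$ linearly independent defining inequalities are tight.
Every $0/1$ vector in $\K(b)$ is a vertex, since it is a vertex of the cube.

\section{Implementing Fractional Outcomes}
\label{sec:implementation}

With unequal costs, it may be impossible to spend exactly~$B$ in every outcome.
\citet{ALS+24} therefore allow a discrepancy of one project.

\begin{definition}[BB1]
An outcome~$W$ is \emph{BB1} if $\cost(W) \leq B \leq \cost(W \cup \{c\})$ for some $c \notin W$, or $\cost(W \setminus \{c\}) \leq B \leq \cost(W)$ for some $c \in W$.
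\end{definition}

We use the next observation twice, once for BB1 and once for FJR.

\begin{lemma}
\label{lem:vertex}
Every vertex of $\K(b)$ has at most one coordinate outside $\{0,1\}$.
\end{lemma}

\begin{proof}
Of the $m$ independent inequalities that are tight at the vertex, at most one is the budget constraint.
The others fix distinct coordinates to $0$ or~$1$.
\end{proof}

\begin{lemma}
\label{lem:round}
Every feasible fractional outcome~$\vec{p}$ is implemented by an ex-post BB1 lottery.
\end{lemma}

\begin{proof}
Write $\vec{p}$ as a convex combination of vertices of $\K(B)$ with positive weights, and draw a vertex~$\vec{v}$ according to these weights.
The vertices cost at most~$B$ each and exactly~$B$ on average, so $\cost(\vec{v}) = B$.
By Lemma~\ref{lem:vertex}, we can pick a project~$c$ such that all other coordinates of~$\vec{v}$ are integral.
Let $U \coloneqq \{d \neq c : v_d = 1\}$.
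Output $U \cup \{c\}$ with probability~$v_c$, and $U$ otherwise.
This step implements~$\vec{v}$, so the whole lottery implements~$\vec{p}$.
Since $\cost(U) \leq B \leq \cost(U \cup \{c\})$, both outputs are BB1.
\end{proof}

\section{BoBW Fairness with Binary Utilities}
\label{sec:binary}

We now state the two fairness axioms, due to \citet{ALS+24} and \citet{PPS21} respectively.
Each compares the result with what a group could buy from its own share.

\begin{definition}[Strong UFS]
A fractional outcome~$\vec{p}$ satisfies \emph{Strong UFS} if $u_i(\vec{p}) \geq \max_{\vec{t} \in \X(B_S)} u_i(\vec{t})$ for every unanimous group~$S$ and every $i \in S$.
\end{definition}

\begin{definition}[FJR]
Let $\beta$ be a positive integer and let $T \subseteq C$.
A group~$S$ is \emph{weakly $(\beta,T)$-cohesive} if $\cost(T) \leq B_S$ and $u_i(T) \geq \beta$ for all $i \in S$.
An outcome~$W$ satisfies \emph{FJR} if, for all $\beta$ and~$T$, every such group contains a voter~$i$ with $u_i(W) \geq \beta$.
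\end{definition}

\begin{theorem}
\label{thm:main}
For every PB instance with binary utilities, Algorithm~\ref{alg:gv} samples from a lottery that implements a feasible fractional outcome and is ex-ante Strong UFS, ex-post BB1 and ex-post FJR.
\end{theorem}

\subsection{The Algorithm: \GV}

A \emph{proposal} is a pair $(S,\vec{t})$ in which $S$ is a group and $\vec{t}$ is a vertex of $\K(B_S)$.
Its \emph{value} is
\[
\val(S,\vec{t}) \coloneqq \min_{i \in S} u_i(\vec{t}).
\]
There are finitely many proposals.
We scan them from highest to lowest value, and accept each one whose group is disjoint from all groups accepted before it.
Accepted proposals may share projects.

\begin{algorithm}[ht]
\caption{\GV: Strong UFS and FJR}
\label{alg:gv}
\DontPrintSemicolon
\KwIn{Voters~$N$, projects~$C$, costs, budget~$B$, and utilities $(u_i)_{i \in N}$.}
\ForEach{proposal $(S,\vec{t})$, in non-increasing order of value}{
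  Accept $(S,\vec{t})$ if $S$ is disjoint from the groups of all proposals accepted so far.\;
}
Let $\vec{p}$ be the coordinatewise maximum of the accepted vectors.\; \label{line:max}
Raise coordinates of $\vec{p}$, keeping them at most~$1$, until $\cost(\vec{p}) = B$.\; \label{line:raise}
\Return{an outcome~$W$ drawn from the lottery of Lemma~\ref{lem:round} for~$\vec{p}$}\;
\end{algorithm}

\subsection{The Analysis of \GV}

The accepted groups are disjoint, and each accepted vector costs at most its group's share.
Hence $\cost(\vec{p}) \leq B \leq \cost(C)$ after line~\ref{line:max}, and line~\ref{line:raise} can be carried out.
From now on, $\vec{p}$ is the resulting feasible fractional outcome.

\begin{lemma}
\label{lem:scan}
For every proposal $(S,\vec{t})$, there are a voter $i \in S$ and an accepted vector $\vec{s} \leq \vec{p}$ such that $u_i(\vec{s}) \geq \val(S,\vec{t})$.
\end{lemma}

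\begin{proof}
Either $(S,\vec{t})$ is accepted, or $S$ meets the group of a proposal accepted earlier.
In both cases, some accepted proposal $(S',\vec{s})$ has $S \cap S' \neq \emptyset$ and $\val(S',\vec{s}) \geq \val(S,\vec{t})$.
Take any $i \in S \cap S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:round}, the lottery implements~$\vec{p}$ and is ex-post BB1.

\emph{Strong UFS.}
Let $S$ be unanimous with utility function~$u$, and let $\vec{t}$ be a vertex that maximizes~$u$ over $\K(B_S) \supseteq \X(B_S)$.
Applied to $(S,\vec{t})$, Lemma~\ref{lem:scan} gives $u(\vec{p}) \geq u(\vec{s}) \geq u(\vec{t})$, as required.

\emph{FJR.}
Let $W$ be in the support, and let $S$ be weakly $(\beta,T)$-cohesive.
Then $(S,\vec{1}_T)$ is a proposal of value at least~$\beta$.
Lemma~\ref{lem:scan} gives a voter $i \in S$ and an accepted vertex $\vec{s} \leq \vec{p}$ with $u_i(\vec{s}) \geq \beta$.
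Every project with $s_c = 1$ has $p_c = 1$, and so lies in~$W$.
By Lemma~\ref{lem:vertex}, the other projects together contribute less than~$1$ to $u_i(\vec{s})$.
Thus $u_i(W) > \beta - 1$.
Both sides are integers, so $u_i(W) \geq \beta$.
\end{proof}

For rational input, the algorithm takes time $2^{O(n+m)}$ times a polynomial in the input length.
Indeed, each vertex arises by fixing $m-1$ coordinates to $0$ or~$1$ and making one more constraint tight, so the proposals can be listed.
The weights in Lemma~\ref{lem:round} are found by a linear program over the listed vertices.
A basic solution uses at most $m+1$ of them, so the lottery can be output explicitly, with at most $2m+2$ outcomes.

\section{BoBW Fairness with Additive Utilities}
\label{sec:general}

For general additive utilities, even much weaker ex-ante and ex-post axioms are incompatible \citep[Theorem~6.2]{ALS+24}.
However, we used binary utilities only to bound the contribution of one fractional coordinate.
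The same algorithm therefore misses FJR by at most one project.
In this section, $\beta$ may be any positive real number.

\begin{theorem}
\label{thm:general}
For additive utilities, the lottery of Algorithm~\ref{alg:gv} is ex-ante Strong UFS and ex-post BB1.
Moreover, for every~$W$ in its support, each weakly $(\beta,T)$-cohesive group contains a voter~$i$ such that $u_i(W) \geq \beta$, or $u_i(W \cup \{c\}) > \beta$ for some $c \in C$.
\end{theorem}

\begin{proof}
The proofs of Strong UFS and BB1 are unchanged.
Take $i$ and $\vec{s}$ as in the proof of FJR, and suppose that $u_i(W) < \beta \leq u_i(\vec{s})$.
Then $\vec{s}$ has a fractional coordinate $c \notin W$ with $u_i(c) > 0$, and it has no other fractional coordinate.
Hence $u_i(W \cup \{c\}) > u_i(W) + s_c \, u_i(c) \geq u_i(\vec{s}) \geq \beta$.
\end{proof}

The extra project may lie outside~$T$, so this guarantee is weaker than FJR up to one project as defined by \citet{NeTe26}.

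\section{Conclusion}

We proved that Strong UFS, FJR and BB1 are compatible by letting integral and fractional requests compete in one greedy order.
Restricting the requests to knapsack vertices keeps every request that the axioms need, and ensures that an accepted request loses at most one project in rounding.
It would be interesting to know whether the recent polynomial-time rules for FJR can absorb fractional requests as directly.

\appendix

\section{The Original Rule BW-GCR-PB}
\label{app:original}

This appendix treats the particular rule for which \citet[Theorem~5.6]{ALS+24} state their result.
Utilities are binary.
For a maximal unanimous group~$Z$ with utility function~$u_Z$, list its approved projects $g_1, g_2, \dots$ by non-decreasing cost.
Let $G_Z$ be the longest prefix of cost at most~$B_Z$, and let $b_Z \coloneqq B_Z - \cost(G_Z)$.
The rule has three phases.
\begin{enumerate}
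\item All voters start active.
While some group~$S$ of active voters is weakly $(\beta,T)$-cohesive, choose such a triple, preferring larger~$\beta$, then smaller $\cost(T)$, then larger~$|S|$.
Select the projects in~$T$ and deactivate~$S$.
Let $W_0$ be the set of all selected projects.
\item Start from $\vec{p} = \vec{1}_{W_0}$.
Call $Z$ a \emph{spender} if $u_Z(W_0) = |G_Z|$.
Each spender goes down its list, raising each coordinate towards~$1$, until it has spent~$b_Z$ or the list ends.
\item Raise $\vec{p}$ to cost~$B$ and sample from a BB1 implementation.
\end{enumerate}

The description in \citet{ALS+24} requires $T$ in the first phase to avoid the projects already selected.
This restriction has to be dropped, as the following example shows.

\begin{example}
Let $B = 18$, with three voters approving $A_1 = \{a,x\}$, $A_2 = \{x,y,z\}$ and $A_3 = \{a,d,e\}$.
Projects $a,d,e$ cost~$2$ each.
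Projects $x,y,z$ cost $7,3,5$ respectively, and an unapproved project~$f$ costs~$9$.
Under the restriction, the first phase selects $\{a,d,e\}$ for voter~$3$, selects $\{y\}$ for voter~$2$, and stops.
Voter~$1$ then spends~$4$ on~$x$, voter~$2$ spends~$3$ on~$z$, and the remaining~$2$ may be put on~$f$.
Suppose that dependent rounding pairs~$f$ first with~$x$ and then with~$z$.
With positive probability it moves all of this money to~$f$ and returns $\{a,d,e,y,f\}$.
Voters $1$ and~$2$ then have utility~$1$ each, although they are weakly $(2,\{a,x,y\})$-cohesive.
So FJR fails.
\end{example}

Without the restriction, the two-phase argument of \citet{ALS+24} goes through in the following condensed form.

\begin{proposition}
If $T$ ranges over all subsets of~$C$, then BW-GCR-PB is ex-ante Strong UFS, ex-post BB1 and ex-post FJR.
\end{proposition}

\begin{proof}
\emph{FJR.}
Every weakly $(\beta,T)$-cohesive group meets a chosen group, since otherwise the first phase would continue.
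The first chosen group that it meets has parameter at least~$\beta$.
So $W_0$ satisfies FJR, and hence so does every outcome in the support.

\emph{Budget and BB1.}
The preference for larger~$|S|$ makes every chosen group a union of maximal unanimous groups.
Consider a chosen triple $(S,\beta,T)$.
If $S$ contains no spender, charge~$T$ to the share of~$S$.
If $S$ contains a spender~$Z$, then $|G_Z| = u_Z(W_0) \geq \beta$, and the triple $(Z,|G_Z|,G_Z)$ was available.
Thus $\beta = |G_Z|$ and $\cost(T) \leq \cost(G_Z)$, so the share of~$Z$ covers both $T$ and~$b_Z$.
All other spenders pay from their own shares.
The first two phases therefore spend at most~$B$, and Lemma~\ref{lem:round} makes the third phase possible.

\emph{Strong UFS.}
Fix~$Z$ and put $k = |G_Z|$.
FJR gives $u_Z(W_0) \geq k$, which suffices if $G_Z$ is the whole list.
Otherwise, buying the cheapest projects first shows that the maximum of~$u_Z$ over $\K(B_Z)$ is $k + \delta$, where $\delta = b_Z / \cost(g_{k+1}) < 1$.
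This also bounds the target of every subgroup of~$Z$.
If $Z$ is not a spender, then $u_Z(W_0) \geq k+1$.
If it is, the first project~$g$ on its list outside~$W_0$ is among $g_1, \dots, g_{k+1}$.
This project is either fully funded or receives all of~$b_Z$.
Hence $p_g \geq \delta$ and $u_Z(\vec{p}) \geq k + \delta$.
\end{proof}

\end{document}
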